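\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\M}{\mathfrak M}
\newcommand{\Cy}{\mathcal C}
\newcommand{\Sob}{\mathsf S}
\newcommand{\GN}{\mathsf G}
\newcommand{\iM}[1]{\int_{\M}#1\,dv_g}
\newcommand{\nC}[2]{\|#1\|_{\mathrm L^{#2}(\Cy)}}

\title{The symmetry threshold of Keller--Lieb--Thirring inequalities\\ on arbitrary cylinders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On a cylinder $\R\times\M$, the lowest ground state energy among potentials of given $\mathrm L^q$ norm is achieved by a function of the axial variable as long as the norm does not exceed a threshold. We estimate this threshold for every closed manifold $\M$, without any condition on the curvature. Suitably normalized, it lies between $\big(1-\frac1{4(q-1)^2}\big)\Sob_{2q-1}$ and $\Sob_{2q-1}$, where $\Sob_K$ is the best Sobolev constant of $\M$ for the exponent $2K/(K-2)$. Both factors are optimal. For $q>7/2$, the threshold is also bounded from below by $\Sob_{2q-5}$, with no loss in the constant. This characterizes the manifolds for which linear instability gives the exact threshold when $q$ is large, and determines the threshold for products of spheres and circles in explicit ranges of $q$.

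\medskip\noindent{\bf Keywords.} Schr\"odinger operator; cylinder; ground state; Sobolev inequality; optimal constants; symmetry breaking

\smallskip\noindent MSC (2020): 58J50; 35P15; 46E35; 81Q10
\end{abstract}

\section{Introduction and main results}\label{Sec:Intro}

Let $\Cy=\R\times\M$ be the cylinder over a smooth, closed, connected Riemannian manifold $(\M,g)$ of dimension $d-1$, with variables $(s,z)$. The measure $dv_g$ is normalized to have mass one, and $\|\cdot\|_p$ is the norm of $\mathrm L^p(\M)$. We write $\lambda_1^\M$ for the first positive eigenvalue of $-\Delta_g$ and $-\lambda_1^\Cy[V]$ for the bottom of the spectrum of $-\partial_s^2-\Delta_g-V$. For $q>d/2$, we are interested in
\[
\Lambda(\mu):=\sup\big\{\lambda_1^\Cy[V]:\nC Vq=\mu\big\}.
\]
By the results of J.B.~Keller~\cite{K} and of E.H.~Lieb and W.~Thirring~\cite{LT}, the supremum over potentials which depend only on $s$ is
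\[
\Lambda_\R(\mu)=(q-1)^2\,(\mu/\mu_1)^\beta,\qquad\beta=\frac{2q}{2q-1},
\]
where $\mu_1$ is the norm of $q(q-1)/\cosh^2s$ in $\mathrm L^q(\R)$. There is a threshold $\mu_\star>0$ such that $\Lambda(\mu)=\Lambda_\R(\mu)$ if $\mu\le\mu_\star$ (\emph{symmetry}) and $\Lambda(\mu)>\Lambda_\R(\mu)$ otherwise (\emph{symmetry breaking}). We measure it by
\[
\sigma_\star(q):=(2q-1)\,(\mu_\star/\mu_1)^\beta.
\]
J.~Dolbeault, M.J.~Esteban and M.~Loss~\cite{DEL15,DEL16} established the existence of the threshold and the estimates
\begin{equation}\label{old}
\frac{2q-1}{2q-2}\,\lambda_\star\le\sigma_\star(q)\le\lambda_1^\M,
\end{equation}
where $\lambda_\star$ is an explicit linear combination of $\lambda_1^\M$ and of the minimum of the Ricci curvature. The two bounds agree on round spheres. This settles the case $d=2$, so we assume from now on that $d\ge3$. On a general manifold the lower bound in~\eqref{old} can be negative, and we shall see that the upper bound can be too large by an arbitrary factor.

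Our estimates involve two constants of the cross-section. For $K>2$, let $\varrho_K:=2K/(K-2)$ and let $\Sob_K\ge0$ be the largest constant such that
\begin{equation}\tag{S}\label{S}
\|\nabla_gf\|_2^2\ge\Sob_K\,\frac{K-2}4\,\big(\|f\|_{\varrho_K}^2-\|f\|_2^2\big)
\end{equation}
for all smooth positive functions $f$ on $\M$. It is positive if $K\ge d-1$, and linearization at $f=1$ shows that $\Sob_K\le\lambda_1^\M$. Next, set
\[
N:=2q-1,\qquad p:=\frac{2q}{q-1}=\frac{2(N+1)}{N-1},\qquad r:=\frac{p+2}2=\frac{2N}{N-1},\qquad C_N:=\frac{(N-1)^2}{4N},
\]
and let $\GN_N$ be the largest constant such that, for the same functions,
\begin{equation}\tag{G}\label{G}
\|\nabla_gf\|_2^2\ge\GN_N\,C_N\Big(\frac{\|f\|_p^p}{\|f\|_r^{p-2}}-\|f\|_2^2\Big).
\end{equation}

\begin{thm}\label{Thm:Main}
Let $d\ge3$ and $q>d/2$. For every $\M$, we have
\begin{equation}\label{main}
\Big(1-\frac1{4(q-1)^2}\Big)\,\Sob_{2q-1}\le\GN_{2q-1}\le\sigma_\star(q)\le\Sob_{2q-1}.
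\end{equation}
For each $d$ and $q$ the constants are optimal: as $\M$ varies, the infimum of $\sigma_\star(q)/\Sob_{2q-1}$ is $1-\frac1{4(q-1)^2}$ and its maximum is $1$. On the other hand, the infimum of $\sigma_\star(q)/\lambda_1^\M$ is $0$.
\end{thm}

For instance, $\Sob_{2q-1}$ determines the threshold within one percent, uniformly in $\M$, as soon as $q\ge6$. The upper bound in~\eqref{main} always implies the one in~\eqref{old}. It is strictly better whenever some eigenfunction $\psi$ associated with $\lambda_1^\M$ satisfies $\iM{\psi^3}\ne0$, as on the hexagonal flat torus. Indeed, for $f=1+\varepsilon\psi$,
\[
\frac{K-2}4\,\big(\|f\|_{\varrho_K}^2-\|f\|_2^2\big)=\varepsilon^2\,\|\psi\|_2^2+\frac{\varrho_K-1}3\,\varepsilon^3\iM{\psi^3}+O(\varepsilon^4).
\]

By Theorem~\ref{Thm:Main}, the identity $\sigma_\star(q)=\Sob_{2q-1}$ is false in general. Our second result shows that the factor in~\eqref{main} can nevertheless be removed, at the price of a fixed shift of the index.

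\begin{thm}\label{Thm:Interlacing}
Let $d\ge3$ and $q>\max\{d,7\}/2$. For every $\M$, the function $K\mapsto\Sob_K$ is nondecreasing and
\[
\Sob_{2q-5}\le\GN_{2q-1}\le\sigma_\star(q)\le\Sob_{2q-1}.
\]
\end{thm}

Since no constant is lost, this gives exact values of the threshold.

\begin{cor}\label{Cor:Exact}
Let $d\ge3$.
\begin{itemize}
\item[(a)] The equality $\sigma_\star(q_0)=\lambda_1^\M$ holds for some $q_0>d/2$ if and only if $\Sob_K=\lambda_1^\M$ for some $K>2$. In that case, $\sigma_\star(q)=\lambda_1^\M$ for all $q\ge q_0+2$.
\item[(b)] If $\M$ is a product of $j$ round spheres or circles of arbitrary radii, then $\sigma_\star(q)=\lambda_1^\M$ for all $q\ge(d+11j+6)/2$.
\item[(c)] If $d\ge4$ and $\M$ is the product of the unit sphere $\Sp^{d-2}$ and a circle of radius $T\ge1/\sqrt{d-3}$, then $\sigma_\star(q)=\lambda_1^\M=T^{-2}$ for all $q\ge d/2+2$.
\end{itemize}
\end{cor}

The proofs use the dual formulation of the problem. Given $\mu>0$, let $\lambda=\Lambda_\R(\mu)$ and $\alpha=\sqrt\lambda/(q-1)$, so that
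\[
(2q-1)\,(\mu/\mu_1)^\beta=N\alpha^2=\lambda/C_N.
\]
By H\"older's inequality and its equality case, $\Lambda(\mu)=\Lambda_\R(\mu)$ if and only if
\begin{equation}\tag{GNS}\label{GNS}
\mathcal E[u]:=\nC{\partial_su}2^2+\nC{\nabla_gu}2^2+\lambda\,\nC u2^2\ge\mu\,\nC up^2\quad\forall\,u\in\mathrm H^1(\Cy).
\end{equation}
Thus \eqref{GNS} holds exactly when $\lambda\le C_N\,\sigma_\star(q)$. For functions of $s$ alone it is always true, with equality for the multiples of $(\cosh\alpha s)^{1-q}$. There are three main steps.
\begin{itemize}
\item[(i)] In Section~\ref{Sec:Breaking} we test \eqref{GNS} with functions for which $u^{-1/(q-1)}$ is the sum of a function of $z$ and a function of $s$. An average of the resulting inequalities is exactly \eqref{S} with $K=N$.
\item[(ii)] In Section~\ref{Sec:Symmetry} we apply \eqref{G} on each cross-section and reduce \eqref{GNS} to the inequality on the line by a change of the variable $s$.
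\item[(iii)] In Section~\ref{Sec:Interlacing} we deduce \eqref{G} from \eqref{S} with $K=N-4$, using pointwise inequalities between sums of powers.
\end{itemize}
The optimality of the constants and Corollary~\ref{Cor:Exact} are proved in Section~\ref{Sec:Examples}.

\medskip
Let us indicate what is due to earlier work. The upper bound in~\eqref{old} comes from the second variation, as in the paper of V.~Felli and M.~Schneider~\cite{FS}. The inequality $\sigma_\star(q)\ge\big(1-\frac1{4(q-1)^2}\big)\Sob_{2q-1}$ follows from the method of~\cite{DEL12}, where it is worked out for positive Ricci curvature. Estimates of $\Sob_K$ and its meaning for Schr\"odinger operators on $\M$ can be found in~\cite{DELL,DEL14}. Inequality~\eqref{G} corresponds to a weighted Yamabe quotient of J.S.~Case~\cite{Case}. G.~Wang and M.~Zhang~\cite{WZ} recently proved it with the constant $\frac N{N-1}\kappa$ under the condition $\mathrm{CD}(\kappa,N)$, $\kappa>0$. For spherical cross-sections, an isoperimetric approach to symmetry is given in~\cite{FLZ}. In step~(i), the additive form of the test functions is borrowed from D.~Bakry's derivation of Gagliardo--Nirenberg inequalities from Sobolev inequalities in higher dimension~\cite[Section~6.10]{BGL}, which is also used in~\cite{WZ}, and the average is the one of M.~Aizenman and E.H.~Lieb~\cite{AL}. To our knowledge, the bounds $\GN_{2q-1}\le\sigma_\star(q)\le\Sob_{2q-1}$, the optimality of the lower constant in~\eqref{main} and the bound $\Sob_{2q-5}\le\GN_{2q-1}$ are new.

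\section{Symmetry breaking: a nonlinear instability}\label{Sec:Breaking}

The upper bound in~\eqref{main} is the following lemma, applied with $\mu=\mu_\star$.

\begin{lem}\label{Lem:Upper}
If \eqref{GNS} holds, then $\Sob_N\ge N\alpha^2$.
\end{lem}

\begin{proof}
Let $f$ be smooth and positive on $\M$ and write $f=w^{-(N-2)/2}$. For $\tau\ge0$, define
\[
Z_k(\tau):=\iM{(w+\tau)^{-k}},\qquad
U(\tau):=\frac1{Z_{N+1}(\tau)}\Big(\iM{\frac{|\nabla_gw|^2}{(w+\tau)^{N+1}}}+\alpha^2Z_{N-1}(\tau)\Big).
\]
The function $U$ is smooth and positive, and $U(\tau)\sim\alpha^2\tau^2$ as $\tau\to+\infty$. Let $E_0>0$ be its minimum. Fix $E>E_0$ and let $\tau_E$ be the largest solution of $U(\tau)=E$. We solve
\[
h'=\sqrt{U(h)-E},\qquad h(0)=\tau_E+1,
\]
and extend $h$ to the left by the constant $\tau_E$ if this value is reached in finite time. We obtain a nondecreasing $C^1$ function on $\R$ with $h(-\infty)=\tau_E$, $h(+\infty)=+\infty$ and $h'/h\to\alpha$ at $+\infty$. Hence
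\[
u_T(s,z):=\big(w(z)+h(|s|+T)\big)^{-(N-1)/2}
\]
belongs to $\mathrm H^1(\Cy)$ for every $T\in\R$. The quantity $\nC{u_T}p^p=2\int_T^\infty Z_{N+1}(h)\,ds$ takes all values in $(0,+\infty)$ as $T$ varies. Since $(N-1)/2=q-1$, we also have
\begin{align*}
\frac{\mathcal E[u_T]}{(q-1)^2}-E\,\nC{u_T}p^p
&=2\int_T^\infty\big(h'^2+U(h)-E\big)\,Z_{N+1}(h)\,ds\\
&=4\int_{h(T)}^\infty\sqrt{U-E}\;Z_{N+1}\,d\tau\le4\int_0^\infty(U-E)_+^{1/2}\,Z_{N+1}\,d\tau.
\end{align*}
The function $h_0(s)=\alpha^{-1}\sqrt E\,\cosh\alpha s$ solves $h_0'^2=\alpha^2h_0^2-E$. For $\varphi=h_0^{1-q}$, the same computation gives
\[
\frac{\mathcal E[\varphi]}{(q-1)^2}-E\,\nC\varphi p^p=4\int_0^\infty(\alpha^2\tau^2-E)_+^{1/2}\,\frac{d\tau}{\tau^{N+1}}.
\]
Choose $T$ such that $\nC{u_T}p=\nC\varphi p$. As $\varphi$ achieves equality in \eqref{GNS}, we have $\mathcal E[u_T]\ge\mathcal E[\varphi]$. Therefore
\begin{equation}\label{half}
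\int_0^\infty(U-E)_+^{1/2}\,Z_{N+1}\,d\tau\ge\int_0^\infty(\alpha^2\tau^2-E)_+^{1/2}\,\frac{d\tau}{\tau^{N+1}}\quad\forall\,E>E_0.
\end{equation}

Now multiply~\eqref{half} by $(E-E_0)^{-1/2}$ and integrate, using
\[
\int_{E_0}^\infty(E-E_0)^{-1/2}\,(x-E)_+^{1/2}\,dE=\frac\pi2\,(x-E_0)_+.
\]
Since $U\ge E_0$, we get for any $\tau_0>0$
\[
\int_0^\infty(U-E_0)\,Z_{N+1}\,d\tau\ge\int_0^\infty(\alpha^2\tau^2-E_0)_+\,\frac{d\tau}{\tau^{N+1}}\ge\int_{\tau_0}^\infty(\alpha^2\tau^2-E_0)\,\frac{d\tau}{\tau^{N+1}}.
\]
These integrals are finite because $N>2$. With $\tau_0^{-N}=Z_N(0)$, the terms containing $E_0$ cancel and we are left with
\[
\frac1N\iM{\frac{|\nabla_gw|^2}{w^N}}+\frac{\alpha^2}{N-2}\,Z_{N-2}(0)\ge\frac{\alpha^2}{N-2}\,Z_N(0)^{1-2/N}.
\]
In terms of $f$, this reads $\|\nabla_gf\|_2^2\ge N\alpha^2\,\frac{N-2}4\,\big(\|f\|_{\varrho_N}^2-\|f\|_2^2\big)$.
\end{proof}

\section{Symmetry: a change of the axial variable}\label{Sec:Symmetry}

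\begin{lem}\label{Lem:Lower}
If $\lambda\le C_N\,\GN_N$, then \eqref{GNS} holds.
\end{lem}

\begin{proof}
It is enough to consider $u=(u_0^2+\varepsilon^2e^{-2s^2})^{1/2}$ with $u_0\in C_c^\infty(\Cy)$ and $\varepsilon>0$, because $u\ge|u_0|$ and $\mathcal E[u]\le\mathcal E[u_0]+O(\varepsilon^2)$. Define the smooth functions
\[
F(s):=\|u(s,\cdot)\|_r>0,\qquad\vartheta(s):=\frac{\|u(s,\cdot)\|_p^p}{F(s)^p}\ge1.
\]
We have $F^{r-1}F'=\iM{u^{r-1}\,\partial_su}$ and $2(r-1)=p$, so the Cauchy--Schwarz inequality gives
\[
\|\partial_su(s,\cdot)\|_2^2\ge F'^2/\vartheta.
\]
The parenthesis in \eqref{G} is nonnegative. Hence \eqref{G} remains true with $\lambda$ in place of $\GN_N\,C_N$, that is,
\[
\|\nabla_gu(s,\cdot)\|_2^2+\lambda\,\|u(s,\cdot)\|_2^2\ge\lambda\,\vartheta\,F^2.
\]
The map $s\mapsto t=\int_0^s\vartheta$ is a diffeomorphism of $\R$. In the variable $t$, the inequality on the line yields
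\[
\mathcal E[u]\ge\int_\R\Big(\frac{F'^2}\vartheta+\lambda\,\vartheta F^2\Big)ds=\int_\R\Big(\Big|\frac{dF}{dt}\Big|^2+\lambda F^2\Big)dt\ge\mu\,\Big(\int_\R F^p\,dt\Big)^{2/p}.
\]
We conclude by observing that $\int_\R F^p\,dt=\int_\R\vartheta F^p\,ds=\nC up^p$.
\end{proof}

\begin{proof}[Proof of~\eqref{main}]
Lemmas~\ref{Lem:Upper} and~\ref{Lem:Lower} give $\GN_N\le\sigma_\star(q)\le\Sob_N$. Since $(p-2)N/2=r$, H\"older's inequality shows that
\begin{equation}\label{Holder}
\|f\|_p^p\le\|f\|_{\varrho_N}^2\,\|f\|_r^{p-2}.
\end{equation}
Thus $C_N\,\GN_N\ge\frac{N-2}4\,\Sob_N$, and $\frac{N-2}{4C_N}=\frac{N(N-2)}{(N-1)^2}=1-\frac1{4(q-1)^2}$.
\end{proof}

\section{Comparison of exponents: proof of Theorem~\ref{Thm:Interlacing}}\label{Sec:Interlacing}

The loss in~\eqref{Holder} is of second order near the constant functions. To avoid it, we apply \eqref{S} to $af+1-a$, where $a$ is chosen so that the expansions at $f=1$ agree up to third order. We first use this device to compare the constants $\Sob_K$ with each other. For monotonicity properties of the related inequalities of Beckner, see~\cite{LLWW}.

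\begin{lem}\label{Lem:Monotone}
If $2<K<L$, then $\Sob_K\le\Sob_L$.
\end{lem}

\begin{proof}
Let $a=(\varrho_L-1)/(\varrho_K-1)\in(0,1)$ and
\[
W_K(t):=\frac{K-2}4\Big(\frac2{\varrho_K}\,(t^{\varrho_K}-1)+1-t^2\Big),\qquad Y(t):=a^{-2}\,W_K(at+1-a)-W_L(t).
\]
Then $Y(1)=Y'(1)=Y''(1)=0$, and $Y'''$ has the sign of
\[
\phi(t)=(\varrho_K-3)\log(at+1-a)-(\varrho_L-3)\log t.
\]
The function $t\,(at+1-a)\,\phi'(t)$ is affine and increasing, with value $2(1-a)>0$ at $t=1$. Hence $Y'''>0$ and $Y>0$ on $(1,+\infty)$. Moreover, there is $t_0\in[0,1)$ such that $Y'$ is convex on $(0,t_0)$ and concave on $(t_0,1)$. Together with $Y'(1)=Y''(1)=0$ and $Y'(0)=W_K'(1-a)/a<0$, this gives $Y'\le0$ on $(0,1)$. So $Y\ge0$ everywhere.

Multiply $f>0$ by a constant so that $\tilde f=af+1-a$ satisfies $\|\tilde f\|_{\varrho_K}=1$. By \eqref{S} for $\tilde f$,
\[
\|\nabla_gf\|_2^2\ge\frac{\Sob_K}{a^2}\iM{W_K(\tilde f)}\ge\Sob_K\iM{W_L(f)}\ge\Sob_K\,\frac{L-2}4\,\big(\|f\|_{\varrho_L}^2-\|f\|_2^2\big),
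\]
where the last step is Bernoulli's inequality.
\end{proof}

We shall need a form of the rule of signs of Descartes and Laguerre; see~\cite[Part~V]{PS}.

\begin{lem}\label{Lem:Signs}
Let $F(t)=\sum_ic_i\,t^{e_i}$ be a finite sum, with increasing real exponents, such that $F(t)=O\big((t-1)^4\big)$ as $t\to1$. Let $H(x):=\sum_{e_i\le x}c_i$. If there are $x_1\le x_2\le x_3$ such that
\begin{equation}\label{pattern}
H(x)\,(x-x_1)(x-x_2)(x-x_3)\le0\quad\mbox{a.e.},
\end{equation}
then $F\ge0$ on $(0,+\infty)$. Condition~\eqref{pattern} holds if the coefficients form five consecutive blocks, possibly empty, of signs $+,-,+,-,+$.
\end{lem}

\begin{proof}
The function $H$ has compact support and $F(e^y)=-y\int_\R H(x)\,e^{xy}\,dx$. Hence $H$ is orthogonal to the polynomials of degree at most two. We may therefore subtract from $e^{xy}$ its interpolation polynomial at $x_1,x_2,x_3$, counted with multiplicity. The remainder is $\frac16\,y^3e^{\xi y}\prod_k(x-x_k)$ for some real $\xi=\xi(x,y)$, and $F\ge0$ follows from~\eqref{pattern}. In the case of five blocks, $H$ starts from $0$, successively increases, decreases, increases and decreases, and finally increases to $0$. This implies~\eqref{pattern}.
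\end{proof}

For the rest of this section, let $N>6$ and
\[
K:=\max\Big\{N-4,\frac{2N^2}{3N+2}\Big\},\quad\theta:=\frac{(N+1)(N+2)}{N(N-1)},\quad\eta:=\frac{2\theta}{K+2},\quad a:=\frac{K-2}2\,\eta,\quad b:=K\eta.
\]
Then $b=2a+2\eta$ and $\theta=a+2\eta$. From $\frac{2N^2}{3N+2}\le K<N$ we get $\frac2{N-1}<\eta\le\frac{3N+2}{N(N-1)}$ and
\[
0<a<1,\qquad1+2\eta<r\le b<p,\qquad2+\eta<p<2+2\eta.
\]
There are two cases. If $N\le5+\sqrt{33}$, then $K=\frac{2N^2}{3N+2}$ and $b=r$. Otherwise $b>r$, $K=N-4$, $N>21/2$ and $2\eta<1$. Let us define
\begin{align*}
\Theta(t)&:=\frac{(t^{2\eta}-1)(at+1-a)^2}{2a\eta}-\frac{t^b-1}{ab}-C_N\Big(t^p-t^2-\frac2N\,(t^r-1)\Big),\\
\chi(t)&:=\frac{t^{1+\eta}+\eta}{1+\eta}-t.
\end{align*}

\begin{lem}\label{Lem:Pointwise}
On $(0,+\infty)$ we have $\Theta\ge0$ if $b=r$, and $\Theta\ge\chi^2$ if $b>r$. Moreover, with $\gamma=1-\frac{2(1+\eta)}{3p}\in(0,1)$,
\begin{equation}\label{J}
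J(t):=\frac rp\,(t^p-1)-(t^r-1)\le\frac{\chi(t)}{C_N\,\eta}\,\big(\gamma\,t^{p/2}+1-\gamma\big).
\end{equation}
\end{lem}

\begin{proof}
The first two terms of $\Theta$ together have the expansion $(t-1)^2+\frac\theta3(t-1)^3+O\big((t-1)^4\big)$, and so does $C_N\big(t^p-t^2-\frac2N(t^r-1)\big)$. Hence $\Theta$, like $\chi^2$, vanishes to fourth order at $t=1$. Its coefficients are
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|ccccccccc}
\mbox{exponent}&0&2\eta&1&1+2\eta&2&r&b&p&2+2\eta\\ \hline
\mbox{coefficient}&c_0&\frac{(1-a)^2}{2a\eta}&-\frac{1-a}\eta&\frac{1-a}\eta&\frac{N-K}4+\frac1{4N}&\frac{2C_N}N&-\frac1{ab}&-C_N&\frac{K-2}4
\end{array}
\]
where
\[
c_0=\frac1{ab}-\frac{(1-a)^2}{2a\eta}-\frac{2C_N}N=\frac{2N-1}{2N^2}-\frac K4\Big(1-\frac2b\Big)^2.
\]
If $b=r$, then $1-2/b=1/N$ and $c_0>0$. Among the exponents smaller than $r$, only the exponent~$1$ can carry a negative coefficient. Whatever the sign of the coefficient of $t^r$, we have five blocks, and Lemma~\ref{Lem:Signs} applies.

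Assume next that $b>r$, so that $K=N-4$ and $N>21/2$. We first check that the constant term of $\Theta-\chi^2$ is positive. We have
\[
0<1-\frac2b=\frac{2\,(N^2-6N-4)}{(N-4)(N+1)(N+2)}\le\frac{2\,(N-6)}{(N-4)(N+3)}
\]
and
\[
\frac\eta{1+\eta}=\frac{2\,(N+1)(N+2)}{N^3-N^2+8N+4}\le\frac{2\,(N+4)}{N^2}.
\]
Using $\frac{(N-6)^2}{N-4}\le N-7$ and $\frac{N^2}{(N+3)^2}\le\frac N{N+6}$, we obtain
\[
N^2c_0\ge N-\frac12-\frac{N(N-7)}{N+6}=\frac{25}2-\frac{78}{N+6}>7.7>4\Big(1+\frac4N\Big)^2\ge\frac{N^2\eta^2}{(1+\eta)^2},
\]
as claimed. Now let $H$ be the function of Lemma~\ref{Lem:Signs} for $F=\Theta-\chi^2$, where
\[
-\chi^2=-\frac{\eta^2}{(1+\eta)^2}+\frac{2\eta\,t}{1+\eta}-\frac{2\eta\,t^{1+\eta}}{(1+\eta)^2}-t^2+\frac{2\,t^{2+\eta}}{1+\eta}-\frac{t^{2+2\eta}}{(1+\eta)^2}.
\]
The function $H$ is nonnegative on $(-\infty,1)$ and nonincreasing on $[1,1+2\eta)$, and
\[
H(1+2\eta)=\frac1{ab}-\frac{2C_N}N+\frac{\eta^2}{(1+\eta)^2}>c_0>0.
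\]
Its jumps in $(1+2\eta,p)$ are $\frac1{4N}$ at $2$, $\frac{2C_N}N$ at $r$, $\frac2{1+\eta}$ at $2+\eta$, and $-\frac1{ab}$ at $b$. Since $b>r$, it stays positive on $[1+2\eta,p)$. Finally $H\le0$ on $[p,+\infty)$, because the last coefficient $\frac{K-2}4-\frac1{(1+\eta)^2}$ is positive. Thus~\eqref{pattern} holds and $\Theta\ge\chi^2$.

To prove~\eqref{J}, we note that $r(p-r)=1/C_N$, so that
\[
J(e^y)=\frac{y^2}{2C_N}\Big(1+\frac{p+r}3\,y\Big)+O(y^4),\qquad\chi(e^y)=\frac{\eta\,y^2}2\Big(1+\frac{2+\eta}3\,y\Big)+O(y^4).
\]
By the choice of $\gamma$, the right-hand side of~\eqref{J} minus $J$ vanishes to fourth order at $t=1$. Its exponents are $0,1,\frac p2,1+\eta,r,p,r+\eta$, and the coefficients have signs $*,-,+,+,*,-,+$. These form five blocks whatever the signs marked $*$ are, and Lemma~\ref{Lem:Signs} applies again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Interlacing}]
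By~\eqref{main} and Lemma~\ref{Lem:Monotone}, it is enough to prove that $\GN_N\ge\Sob_K$. Let $f$ be smooth and positive with $\|f\|_b=1$, and set $P:=\|f\|_p^p\ge1$ and $R:=\|f\|_r^r\le1$. We have to show that
\begin{equation}\label{goal}
\|\nabla_gf\|_2^2\ge\Sob_K\,C_N\,\big(P\,R^{-2/N}-\|f\|_2^2\big).
\end{equation}
Let $\tilde f=af+1-a$. Since $\|f^{2\eta}\|_{K/2}=1$, H\"older's inequality gives $\|\tilde f\|_{\varrho_K}^2\ge\iM{f^{2\eta}\tilde f^2}$. Using \eqref{S} for $\tilde f$ and $\frac{K-2}{4a^2}=\frac1{2a\eta}$, we find that
\begin{equation}\label{linear}
\|\nabla_gf\|_2^2\ge\Sob_K\Big(C_N\,\big(P\,R^{-2/N}-\|f\|_2^2\big)+\iM{\Theta(f)}-C_N\,\Phi\Big),
\end{equation}
where
\[
\Phi:=P\,(R^{-2/N}-1)-\frac2N\,(1-R).
\]
If $b=r$, then $R=1$, $\Phi=0$, and~\eqref{goal} follows from $\Theta\ge0$. We now assume that $b>r$, so that $K=N-4$ and $N>21/2$.

\smallskip\noindent\emph{First case: $P/R\le e^{8/N}$.} The Taylor coefficients $\frac2N,\frac{N+2}{N^2},\dots$ of $y\mapsto(1-y)^{-2/N}-1$ are positive and nonincreasing. With $y=1-R$ and $r/p=N/(N+1)$, it follows that
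\[
R\,\Phi\le\frac2N\,(P-1)\,y+\frac{N+2}{N^2}\,y^2\le\frac{N+2}{N^2}\Big(y+\frac rp\,(P-1)\Big)^2=\frac{N+2}{N^2}\Big(\iM{J(f)}\Big)^2.
\]
The last integral is nonnegative, and $\|\gamma f^{p/2}+1-\gamma\|_2^2\le P$. By~\eqref{J} and the Cauchy--Schwarz inequality,
\[
C_N\,\Phi\le\frac PR\,\frac{N+2}{N^2\,C_N\,\eta^2}\iM{\chi(f)^2}=\frac PR\,\frac{N\,(N-2)^2}{(N+1)^2\,(N+2)}\iM{\chi(f)^2}.
\]
The inequality $\log x\ge2\,\frac{x-1}{x+1}$, $x\ge1$, shows that
\[
2\log\frac{N+1}{N-2}+\log\frac{N+2}N\ge\frac{12}{2N-1}+\frac2{N+1}\ge\frac8N.
\]
Hence $C_N\,\Phi\le\iM{\chi(f)^2}\le\iM{\Theta(f)}$, and~\eqref{goal} follows from~\eqref{linear}.

\smallskip\noindent\emph{Second case: $P/R>e^{8/N}$.} Let $x:=P\,R^{-2/N}/\|f\|_2^2$. Since $\|f\|_2^2\le R^{1-1/N}$, we have $x\ge P/R$. By~\eqref{Holder} and $\|f\|_{\varrho_N}\le\|f\|_{\varrho_K}^{K/N}\,\|f\|_2^{1-K/N}$, we get $\|f\|_{\varrho_K}^2\ge x^{N/K}\,\|f\|_2^2$. The convexity of $\sinh$ on $[0,+\infty)$ gives $x^{N/K}-1\ge\frac NK\,x^{2/K}\,(x-1)$. Applying \eqref{S} to $f$ itself, we obtain
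\[
\|\nabla_gf\|_2^2\ge\Sob_K\,\frac{N\,(K-2)}{4K}\,x^{2/K}\,\big(P\,R^{-2/N}-\|f\|_2^2\big).
\]
This implies~\eqref{goal}, because
\[
\frac{4K\,C_N}{N\,(K-2)}=1+\frac{9N-4}{N^2\,(N-6)}\le1+\frac{16}{N\,(N-4)}\le x^{2/K}.\qedhere
\]
\end{proof}

\section{Examples: optimality of the constants and exact thresholds}\label{Sec:Examples}

\begin{proof}[End of the proof of Theorem~\ref{Thm:Main}]
On the round sphere, $\sigma_\star(q)=\lambda_1^\M$ by~\cite{DEL15,DEL16}. Since $\sigma_\star(q)\le\Sob_N\le\lambda_1^\M$, the upper bound in~\eqref{main} is attained.

For the lower bound we use dumbbell manifolds. Write $\varrho=\varrho_N$, which is a subcritical exponent in dimension $d-1$, and fix $\omega\in(0,1/2)$. Remove a ball of radius $\varepsilon$ from each of two flat cubic tori and glue them along the boundaries. Near the neck the metric is $dt^2+(\varepsilon+|t|)^2g_{\Sp^{d-2}}$. We smooth it while changing it by a factor at most $2$, and adjust the sizes of the tori so that the two pieces $\Omega_1$ and $\Omega_2$ have volumes $\omega$ and $1-\omega$. We first let $\varepsilon\to0$ with $\omega$ fixed.

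Let $f_i$ be the average of $f$ on $\Omega_i$, and let $\bar f=f_i$ on $\Omega_i$. There is a constant $A_\omega$, independent of $\varepsilon$, such that
\begin{equation}\label{SP}
\|f-\bar f\|_\varrho\le A_\omega\,\|\nabla_gf\|_2.
\end{equation}
Indeed, by scaling, the Dirichlet energy of the harmonic extension of $f$ to a removed ball $B_\varepsilon$ is at most a fixed multiple of the energy of $f$ in $B_{2\varepsilon}\setminus B_\varepsilon$, and we can apply the Sobolev--Poincar\'e inequality on each torus. Since points have zero capacity in dimension $d-1\ge2$,
\[
\mathsf c_\varepsilon:=\min\big\{\|\nabla_gf\|_2^2:f_1-f_2=1\big\}>0
\]
tends to $0$. From~\eqref{SP} we get $\lambda_1^\M\ge(1-o(1))\,\mathsf c_\varepsilon/\omega$.

The derivative of $D(f):=\|f\|_\varrho^2-\|f\|_2^2$ is Lipschitz on $\mathrm L^\varrho(\M)$, with a constant depending only on $\varrho$, and it vanishes at the constant functions. If $\|\nabla_gf\|_2=1$, then $|f_1-f_2|\le\mathsf c_\varepsilon^{-1/2}$, and~\eqref{SP} yields
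\[
D(f)\le D(\bar f)+O\big(1+|f_1-f_2|\big)\le\frac{D_\omega}{\mathsf c_\varepsilon}+O\big(\mathsf c_\varepsilon^{-1/2}\big),\qquad D_\omega:=\sup_{t\in\R}D(t+\mathbf 1_{\Omega_1}).
\]
Therefore
\begin{equation}\label{Slow}
\frac{N-2}4\,\Sob_N\ge(1-o(1))\,\frac{\mathsf c_\varepsilon}{D_\omega}.
\end{equation}

Next, take $\mu=\mu_\star$, insert $u=\varphi(s)f(z)$ in \eqref{GNS} and optimize over $\varphi$. The best constant on the line is proportional to $\lambda^{1/\beta}$, so that
\[
\|\nabla_gf\|_2^2\ge C_N\,\sigma_\star(q)\,\|f\|_2^2\,\Big(\big(\|f\|_p/\|f\|_2\big)^{2\beta}-1\Big).
\]
We choose for $f$ a minimizer for $\mathsf c_\varepsilon$ with $f_1=1$ and $f_2=0$. Then $\|f-\mathbf 1_{\Omega_1}\|_\varrho\to0$ by~\eqref{SP}. As $p<\varrho$, this gives
\begin{equation}\label{sigmaup}
C_N\,\sigma_\star(q)\le(1+o(1))\,\frac{\mathsf c_\varepsilon}{\omega^{2/\varrho}-\omega}.
\end{equation}

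It remains to let $\omega\to0$. Fix $t_0>0$. If $|t|\le t_0$, the subadditivity of $x\mapsto x^{2/\varrho}$ shows that $D(t+\mathbf 1_{\Omega_1})\le\omega^{2/\varrho}(1+t_0)^2+\omega\,t_0^2$. If $|t|\ge t_0$, its concavity gives
\[
D(t+\mathbf 1_{\Omega_1})\le\omega\,\Big(\frac2\varrho\,|t|^{2-\varrho}\,\big(|1+t|^\varrho-|t|^\varrho\big)-2t-1\Big),
\]
and the parenthesis is bounded on $\{|t|\ge t_0\}$. Since $t_0$ is arbitrary, $\limsup_{\omega\to0}\omega^{-2/\varrho}D_\omega\le1$. By~\eqref{Slow} and~\eqref{sigmaup}, the ratio $\sigma_\star(q)/\Sob_N$ comes arbitrarily close to $\frac{N-2}{4C_N}=1-\frac1{4(q-1)^2}$. On the same manifolds, $\limsup_{\varepsilon\to0}\sigma_\star(q)/\lambda_1^\M=O(\omega^{2/N})$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor:Exact}]
By Theorem~\ref{Thm:Interlacing}, if $\Sob_K=\lambda_1^\M$ for some $K>2$, then $\sigma_\star(q)=\lambda_1^\M$ for all $q>d/2$ such that $2q-5\ge K$. Conversely, $\sigma_\star(q_0)=\lambda_1^\M$ implies $\Sob_{2q_0-1}=\lambda_1^\M$ by~\eqref{main}. This proves~(a).

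For (b), let $l_1,\dots,l_j$ be the dimensions of the factors. We have to check that $\Sob_K=\lambda_1^\M$ for $K=2+\sum_i(l_i+11)=d+11j+1$. We do so by a computation of Bakry--\'Emery type on each factor; see~\cite{BGL,DEL14} for the method. Let $m=\varrho_K-1$ and $0<\sigma<\lambda_1^\M$. The exponent $\varrho_K$ is subcritical, so the quotient $\big(\|\nabla_gf\|_2^2+\frac\sigma{m-1}\|f\|_2^2\big)/\|f\|_{\varrho_K}^2$ has a smooth positive minimizer. It is enough to show that this minimizer is constant. After normalization it solves $-\Delta_gf+\frac\sigma{m-1}f=f^m$. Multiplying by $\Delta_gf$, integrating by parts and using the equation to eliminate $f^{m-1}$, we get
\[
\sigma\,\|\nabla_gf\|_2^2=\sum_{i,k}I_{ik},\qquad I_{ik}:=\iM{\Delta_if\,(\Delta_kf+m\,X_k)},\qquad X_k:=\frac{|\nabla_kf|^2}f,
\]
where $\nabla_i$ and $\Delta_i$ act on the $i$-th factor. For $i\ne k$, integrations by parts give
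\[
I_{ik}=\iM{\Big(\Big|\nabla_i\nabla_kf-m\,\frac{\nabla_if\otimes\nabla_kf}f\Big|^2-m\,(m-1)\,X_iX_k\Big)}.
\]
For $i=k$, write $l=l_i$ and let $B$ be the trace-free Hessian of $f$ along the $i$-th factor. Then
\[
\iM{X_i\,\Delta_if}=\frac l{l+2}\iM{\Big(X_i^2-\frac2f\,B(\nabla_if,\nabla_if)\Big)},
\]
and Bochner's formula gives
\[
\|\Delta_if\|_2^2\ge\lambda_1^\M\,\|\nabla_if\|_2^2+\frac l{l-1}\,\|B\|_2^2.
\]
If $l=1$, then $B=0$ and the last inequality holds without its last term, by Poincar\'e's inequality. Using $|B(\nabla_if,\nabla_if)|\le\sqrt{(l-1)/l}\;|B|\,|\nabla_if|^2$ and completing the square, we obtain
\[
I_{ii}\ge\lambda_1^\M\,\|\nabla_if\|_2^2+m\,\Big(\frac l{l+2}-m\,\frac{(l-1)^2}{(l+2)^2}\Big)\iM{X_i^2}.
\]
The parenthesis is at least $\frac{4l-1}{(l+2)^2}-(m-1)\ge\frac4{l+11}-(m-1)$. Since $m-1=\frac4{K-2}$, summation and the Cauchy--Schwarz inequality yield
\[
(\sigma-\lambda_1^\M)\,\|\nabla_gf\|_2^2\ge4m\iM{\Big(\sum_i\frac{X_i^2}{l_i+11}-\frac1{K-2}\Big(\sum_iX_i\Big)^2\Big)}\ge0.
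\]
Hence $f$ is constant, which proves~(b).

For (c), we use a result of R.~Schoen~\cite{Sch}; see also~\cite[Section~3]{Fr}. On the product of $\Sp^{d-2}$ and a circle of radius $1/\sqrt{d-3}$, the constants minimize the Yamabe quotient
\[
\Big(\|\nabla_gf\|_2^2+\frac{(d-3)^2}4\,\|f\|_2^2\Big)\Big/\|f\|_{\varrho_{d-1}}^2.
\]
This means that $\Sob_{d-1}\ge d-3$. Stretching the circle to a radius $T\ge1/\sqrt{d-3}$ preserves the normalized measure and multiplies $\|\nabla_gf\|_2^2$ by a factor at least $1/((d-3)\,T^2)$. Thus $\Sob_{d-1}=T^{-2}=\lambda_1^\M$, and the condition $2q-5\ge d-1$ is the one stated in~(c).
\end{proof}

We do not claim that the shift by $4$ in Theorem~\ref{Thm:Interlacing}, or the ranges of $q$ in Corollary~\ref{Cor:Exact}, are optimal. Theorem~\ref{Thm:Main} shows that some positive shift is necessary; its smallest admissible value is left open.

\end{document}
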